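\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\Verp}{\mathsf{Ver}_p}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfE}{\mathsf E}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fso}{\mathfrak{so}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
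\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Contragredient Lie algebras of rank at least four]{Classification of contragredient Lie algebras of rank at least four in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple contragredient Lie algebras of finite length and rank at least four in the Verlinde category $\Verp$, for every $p\ge5$ and with no assumption on the subalgebra of degree zero. They form two series, of linear and orthogonal type, together with at most $28$ exceptional algebras. Apart from the Lie superalgebra $F(4)$, each of them is the semisimplification of an ordinary simple Lie algebra with respect to a nilpotent element.
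\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Deligne \cite{Del}, the symmetric tensor categories of moderate growth in characteristic zero are representation categories of supergroups. In characteristic $p$, the work of Ostrik \cite{Ost} and of Coulembier, Etingof and Ostrik \cite{CEO} gives the corresponding statement for Frobenius exact categories, with super vector spaces replaced by the Verlinde category $\Verp$. It is therefore natural to ask for the simple Lie algebras in $\Verp$.

\medbreak
For ordinary Lie algebras and superalgebras, the central part of such a classification concerns the contragredient ones. These were determined by Weisfeiler and Kac \cite{WK}, by Kac \cite{Kac77}, and by Bouarroudj, Grozman and Leites \cite{BGL}. Kannan \cite{Kan} obtained exceptional superalgebras of \cite{BGL} by semisimplifying ordinary Lie algebras along nilpotent elements. Angiono, Plavnik and Sanmarco \cite{APS1} showed that semisimplification along a root vector yields Lie algebras in $\Verp$ with a root system, simple root spaces and an invariant form, and they asked which other Lie algebras in $\Verp$ have root systems. They then defined contragredient Lie algebras in symmetric tensor categories \cite{APS2}. The Weyl groupoid of these algebras was constructed in \cite{ACEOPS}. At the opposite end, Newton \cite{New} classified the simple Lie algebras of length at most three on which the fundamental group acts by inner derivations, and asked whether all simple Lie algebras with such an action come from Lie superalgebras.

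\medbreak
In this paper we solve the classification problem in rank at least four. We prove in Theorem \ref{thm:main} that for every $p\geq5$, a simple contragredient Lie algebra of finite length and rank at least four in $\Verp$ is one of the following:
\begin{itemize}[leftmargin=*]
\item a linear algebra $\fpsl(X)$ or an orthogonal algebra $\fso(W)$;
\item one of at most $27$ explicit semisimplifications of $F_4$, $E_6$, $E_7$ and $E_8$;
\item the Lie superalgebra $F(4)$.
\end{itemize}
Thus in these ranks semisimplification accounts for everything except $F(4)$. The subalgebra of degree zero is allowed to be any Lie algebra in $\Verp$. It need not be linearly reductive, and root spaces may have dimension zero. The finiteness of the list fails in rank three, because of the family $D(2,1;\alpha)$. We do not classify the algebras of rank at most three.

\medbreak
As in the work of Heckenberger and Vendramin on Nichols algebras \cite{HV}, the starting point is the classification of finite Weyl groupoids by Cuntz and Heckenberger \cite{CH}, which we use in the form given by Cuntz and Lentner \cite{CL}. That classification is computer assisted; the rest of our proof is by hand. The root system is far from determining the algebra, and the main difficulty is that root spaces need not contain any vectors. We first find a subalgebra $\fsl(X)$, by a version of the coordinatization of root graded Lie algebras \cite{BM}. We then show that the next graded component is an exterior power of $X$, and we compute its Casimir operator. This determines the algebra, as in Kac's theory of local Lie algebras \cite{Kac68}. The root system $F_4$ leads to trialities, as in the constructions of the magic square in \cite{LM,El}, and we classify those that occur. The use of tensor identities for this purpose goes back to Rost \cite{Ro}. Composition algebras and Clifford algebras in tensor categories are studied in \cite{ER,Et}, but we do not rely on those papers.

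\medbreak
In \S\ref{sec:prelim} we collect facts on $\Verp$, define contragredient Lie algebras and describe the examples. Root systems are the subject of \S\ref{sec:roots}. In \S\ref{sec:structure} we determine the algebras with each root system, and in \S\ref{sec:main} we state the classification and some consequences.

\section{Lie algebras in the Verlinde category}\label{sec:prelim}

\subsection{Conventions}
The field $\bk$ is algebraically closed of characteristic $p\ge5$. All objects lie in $\Verp$ and have finite length. The simple objects are $L_1=\one,L_2,\dots,L_{p-1}=\Pi$. Here $\Pi$ is the odd line, and we put $\Pi X=\Pi\ot X$. The symmetry is denoted by $P$. We write $\Hom(X,Y)=Y\ot X^*$ and $\End(X)=\fgl(X)=X\ot X^*$. The kernel of the trace is $\fsl(X)$, and $\fpsl(X)$ is its quotient by the center. Lie algebras are operadic; simple ones automatically satisfy the PBW theorem \cite[\S2]{ACEOPS}.

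We compute with elements, that is, with points having values in commutative algebras. A set of elements defined by a linear condition means a kernel, and a span means an image.

An object $Y$ is \emph{orthogonal} if it carries a non-degenerate symmetric form. We then have the Lie algebra $\fso(Y)\simeq\Lambda^2Y$ and the endomorphism $\sfE_Y=\operatorname{coev}\circ\operatorname{ev}$ of $Y\ot Y$. Since $\Pi Y$ is orthogonal when $Y$ is symplectic, the algebras $\fso(Y)$ include the symplectic and orthosymplectic ones.

\subsection{Semisimplification and exterior powers}\label{subsec:ss}
If $V$ is a vector space with an operator $e$ such that $e^p=0$, we denote by $\sfS(V,e)\in\Verp$ its semisimplification. The functor $\sfS$ is additive and symmetric monoidal. It sends a Jordan block of size $n<p$ to $L_n$, and one of size $p$ to zero. For a Lie algebra $\fs$ and $e\in\fs$ we write $\sfS(\fs,e)$ for $\sfS(\fs,\ad e)$.

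Each object $X$ is $\sfS(\widetilde X,e)$ for a unique pair whose Jordan blocks have size less than $p$. We call $|X|=\dim\widetilde X$ the \emph{size} of $X$; its class in $\bk$ is $\dim X$. The object $L_n$ is orthogonal for odd $n$ and symplectic for even $n$. Hence if $X$ is orthogonal we may take $\widetilde X$ orthogonal and $e\in\fso(\widetilde X)$.

Let $\sfA^k(X)$ be the image of the antisymmetrizer of $X^{\ot k}$. It equals $\Lambda^kX$ for $k<p$. The algebra $\sfA(X)=\bigoplus_k\sfA^k(X)$ satisfies $\sfA(X\oplus X')=\sfA(X)\ot\sfA(X')$. Reducing to a Jordan block, we get
\[
\sfA(X)=\sfS(\Lambda\widetilde X,e).
\]
So $\sfA^k(X)\neq0$ exactly when $k\le|X|$. The top component is invertible, $\fgl(X)$ acts on it by the trace, and the product pairs complementary components perfectly. For $X\ne0$, we have $\Lambda^2X=0$ only if $X\simeq\one$, and $S^2X=0$ only if $X\simeq\Pi$.

For $d<p$ we have $X^{\ot d}=\bigoplus_\lambda S_\lambda(X)\ot\mathrm{Sp}_\lambda$, where the $\mathrm{Sp}_\lambda$ are the Specht modules. By the usual polarization identities, $\fgl(X)$ generates the commutant $\prod_\lambda\End(S_\lambda(X))$ of the symmetric group. In particular, if $\fgl(X)$ acts trivially on $N$, then each quotient module of $X^{\ot d}\ot N$ has the form $\bigoplus_\lambda S_\lambda(X)\ot R_\lambda$.

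The following lemma combines \cite{CSZ} with an argument of \cite{EO}.

\begin{lemma}\label{lem:simplealg}
Let $\cA$ be an associative algebra having a unique minimal non-zero ideal, which is not nilpotent. Then $\cA$ is isomorphic to $\End(X)$ or to $\End(X)\ot\Cl_1$, where $\Cl_1=\one\oplus\Pi$ is the Clifford superalgebra. The quotient $\cA/[\cA,\cA]$ is $\one$ in the first case and $\Pi$ in the second.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.1]{CSZ}, an algebra without non-zero nilpotent ideals in a finite tensor category is exact and is a product of simple algebras. So $\cA$ is simple, and its modules form an indecomposable semisimple module category. The action of $L_2$ on the simple modules is given by a connected graph of norm $2\cos(\pi/p)$. Since $p$ is odd, this is the path with $p-1$ vertices, or the path with $(p-1)/2$ vertices and a loop at one end.

Let $M$ be an end vertex without a loop. By the fusion rules, $L_n\ot M$ is the $n$-th vertex along the path, turning back at the loop. Hence every module has the form $X\ot M$, and the internal endomorphism algebra of $M$ is $\one$ or $\one\oplus\Pi$. In the latter case it is $\Cl_1$, being simple. Now take the internal endomorphisms of the regular module. The last assertion follows by Morita invariance.
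\end{proof}

\subsection{Contragredient Lie algebras}
A graded Lie algebra is \emph{quadratic} if it has a non-degenerate invariant symmetric form $B$ of degree zero.

\begin{definition}
Let $Q\simeq\bZ^r$ and let $\fg$ be a quadratic $Q$-graded Lie algebra. Put $\fh=\fg_0$ and $\Delta=\{\alpha\neq0:\fg_\alpha\neq0\}$. A \emph{base} is a basis $\alpha_1,\dots,\alpha_r$ of $Q$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\Delta\subset\pm\sum_i\bN_0\alpha_i$;
\item each $\fg_{\alpha_i}$ is a simple $\fh$-module;
\item $\fg$ is generated by $\fh$ and the $\fg_{\pm\alpha_i}$.
\end{enumerate}
We say that $\fg$ is \emph{contragredient of rank $r$} if it has a base.
\end{definition}

This covers the symmetrizable contragredient Lie algebras of \cite{APS2} that have finite length and whose generating module is a sum of $r$ simple modules.

Since $[\fg_{\alpha_i},\fg_{-\alpha_j}]=0$ for $i\neq j$, the positive part of $\fg$ is generated by the $\fg_{\alpha_i}$, and likewise for the negative part. By invariance of $B$, an element of positive non-simple degree that commutes with all $\fg_{-\alpha_i}$ is zero.

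\begin{notation}
We put $\fh_\alpha=[\fg_\alpha,\fg_{-\alpha}]$. Let $M$ be a sum of root spaces. We identify the sum of the opposite root spaces with $M^*$ by means of $B$. The \emph{Casimir operator} $\Omega_M$ of $M\ot M$ is defined by
\[
\langle\Omega_M(x\ot y),\xi\ot\eta\rangle=B([x,\xi],[y,\eta])=B([[x,\xi],y],\eta).
\]
\end{notation}

It commutes with $P$, and the Jacobi identity gives
\begin{equation}\label{eq:bracket}
B([x,y],[\xi,\eta])=\langle\Omega_M(1-P)(x\ot y),\xi\ot\eta\rangle .
\end{equation}
So $[M,M]$ is isomorphic to the image of $\Omega_M(1-P)$ whenever $B$ pairs it perfectly with $[M^*,M^*]$.

We use two facts without further mention. First, if $\alpha\pm\beta\notin\Delta\cup\{0\}$, then $\fh_\alpha$ annihilates $\fg_\beta$. Second, if $\fg_\alpha$ is simple and $[\fg_\alpha,\fg_\beta]\neq0$, then no non-zero element of $\fg_\alpha$ commutes with all of $\fg_\beta$.

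\begin{lemma}\label{lem:unique}
A quadratic $\bZ$-graded Lie algebra $\fa$ generated by $\fa_{\pm1}$ is determined up to isomorphism by the pair $(\fa_1,\Omega_{\fa_1})$.
\end{lemma}

\begin{proof}
We have $\fa_0=[\fa_1,\fa_{-1}]$. By invariance of $B$, this says that $\fa_0$ acts faithfully on $\fa_1$. Let $\fa'$ give the same pair, and let $\mathfrak d\subset\fa\times\fa'$ be generated by the diagonals in degrees $\pm1$. Since the Casimir operators agree, $[\mathfrak d_1,\mathfrak d_{-1}]$ normalizes these diagonals, so they are the full components $\mathfrak d_{\pm1}$.

Thus $\mathfrak d\cap\fa$ is a graded ideal of $\fa$ that vanishes in degrees $\pm1$. It vanishes in degree $0$ by faithfulness. By induction, its component of degree $m\geq2$ commutes with $\fa_{-1}$, hence is orthogonal to $\fa_{-m}$ and is zero. The same holds in negative degrees and for $\fa'$. So $\mathfrak d$ is the graph of an isomorphism.
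\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\fg$ be contragredient. Assume that $\fh$ acts faithfully on $\bigoplus_i\fg_{\alpha_i}$, that $r\geq2$, and that the graph joining $i$ and $j$ when $\alpha_i+\alpha_j\in\Delta$ is connected. Then $\fg$ is simple.
\end{lemma}

\begin{proof}
A non-zero graded ideal contains some $\fg_{\pm\alpha_i}$, hence $\fh_{\alpha_i}$. By \eqref{eq:bracket} it then contains $\fg_{\pm\alpha_j}$ for the neighbours $j$ of $i$. So it contains all root spaces and $\sum_j\fh_{\alpha_j}=\fh$. An arbitrary ideal has the same length as its graded ideal of leading terms.
\end{proof}

\subsection{Examples}
We denote by $\Sigma$ the endomorphism of $\Lambda^dX\ot\Lambda^dX$ given by the sum of the $d^2$ transpositions between the two groups of factors. It is the Casimir operator of $\fgl(X)$ for the trace form.

\begin{example}\label{ex:classical}
If $X$ has length at least five, then $\fpsl(X)$ is graded by a root lattice of type $A$.

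If $X$ has length at least four and $Y$ is orthogonal, let $\fa=\fso(X\oplus X^*\oplus Y)$, with the form $\frac12\tr$. For $Y\neq0$ it has a $\bZ$-grading with
\[
\fa_0=\fgl(X)\oplus\fso(Y),\quad\fa_1=X\ot Y,\quad\fa_2=\Lambda^2X,\quad\Omega_{\fa_1}=P_X+P_Y-\sfE_Y.
\]
For $Y=0$ it has one with $\fa_0=\fgl(X)$, $\fa_1=\Lambda^2X$ and $\Omega_{\fa_1}=\Sigma$.
\end{example}

\begin{example}\label{ex:E}
For $N=6,7,8$, the simple Lie algebra $\fe_N$ over $\bk$ has a $\bZ$-grading whose components of degrees $0,1,2$ are $\fgl_N$, $\Lambda^3\bk^N$, $\Lambda^6\bk^N$. For $N=8$ there is also $\bk^8\ot\Lambda^8\bk^8$ in degree $3$. If roots have square length $2$, then $(\ve_i,\ve_j)=\delta_{ij}-\frac19$, so the Casimir operator in degree one is $\Sigma-1$.

Let $X=\sfS(\widetilde X,e)$ have size $N$ and length at least four. We put $\fe(X)=\sfS(\fe_N,e)$. Its components of degrees $0,1,2$ are $\fgl(X)$, $\Lambda^3X$, $\sfA^6(X)$, and its Casimir operator in degree one is again $\Sigma-1$.
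\end{example}

\begin{example}\label{ex:F}
A \emph{triality} consists of non-zero orthogonal objects $Y_1,Y_2,Y_3$ and a morphism $t\colon Y_1\ot Y_2\ot Y_3\to\one$ such that the products $Y_i\ot Y_j\to Y_k$ defined by $t$ satisfy
\begin{equation}\label{eq:triality}
(xy,x'y')+(x'y,xy')=2(x,x')(y,y').
\end{equation}
Let $\fs$ be of type $F_4$, $E_7$ or $E_8$. Take the Levi subalgebra whose derived algebra $\ft$ is, respectively, $0$, $\fsl_2^3$ of class $(3A_1)''$, or $\fso_8$. The restricted roots form a root system of type $F_4$. The long root spaces are lines, and the short ones are the three spaces of the classical triality of dimension $1$, $4$ or $8$; see \cite{LM,El}. For $e\in\ft$ with $e^{[p]}=0$ we obtain the Lie algebra $\sfS(\fs,e)$.
\end{example}

\begin{lemma}\label{lem:examples}
The algebras in Examples \ref{ex:classical}--\ref{ex:F} are simple and contragredient of rank at least four. The displayed $\bZ$-gradings are generated in degrees $\pm1$.
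\end{lemma}

\begin{proof}
We first check that an orthogonal object $Y\ne0$ is a simple $\fso(Y)$-module unless $Y=\one\oplus\one$. Let $U$ be a proper non-zero submodule, and let $f$ and $g$ be the projections to $Y/U$ and $Y/U^\perp$. Stability of $U$ means that $f(a)\ot g(b)=f(b)\ot g(a)$. Taking $a$ in $U$ and then in $U^\perp$ gives $U=U^\perp$. Then $\Lambda^2(Y/U)=0$, so $Y=\one\oplus\one$.

In Example \ref{ex:classical} we may absorb such a $Y$ into $X\oplus X^*$. In Examples \ref{ex:classical} and \ref{ex:E}, a decomposition of $X$ into simple objects gives the lattice grading, and the simple root spaces are simple modules by \S\ref{subsec:ss}. The case of $\fpsl(X)$ is then clear. In the other cases $\fa_1$ is a faithful $\fa_0$-module, which is simple once $Y$ has been absorbed. The bracket onto $\fa_2$ is the wedge product. The bracket into $\fa_3$ is a non-zero contraction with simple target, so it is onto. The same holds in negative degrees. Hence $\fa_{\pm1}$ generate, and so do the simple root spaces and their opposites.

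In Example \ref{ex:F}, the short root spaces have dimension $1$, $4$ or $8$, so they are non-zero and different from $\one\oplus\one$. The algebra $\sfS(\ft,e)$ acts on each of them through its full orthogonal algebra, and acts faithfully on their sum. The bracket of two root spaces whose roots add up to a root is an isomorphism, a non-degenerate form or a triality product, so it is onto.

In all cases Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Root systems of contragredient Lie algebras}\label{sec:roots}

From now on $\fg$ is a simple contragredient Lie algebra of rank $r\geq4$. Being simple, it is generated by its root spaces, and $\fh=\sum_i\fh_{\alpha_i}$ for every base. A root is \emph{primitive} if it is not a proper multiple of an element of $Q$.

\subsection{Reflections and root strings}
Part (a) of the next lemma is the Weyl groupoid of \cite{ACEOPS}, in the language of arrangements \cite{Cu}. We give a proof because it also yields (b) and (c).

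\begin{lemma}\label{lem:roots}
\textup{(a)} The walls of each chamber of the arrangement $\{\alpha^\perp\}_{\alpha\in\Delta}$ are given by a base. Hence every root is a multiple of a primitive root, primitive root spaces are simple $\fh$-modules, and the primitive roots form an irreducible crystallographic arrangement.

Let now $\alpha,\beta$ be roots that form a basis of $Q\cap(\mathbb Q\alpha+\mathbb Q\beta)$, with $\alpha+\beta\in\Delta$.

\textup{(b)} We have $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ and $\fh_{\alpha+\beta}\subset\fh_\alpha+\fh_\beta$.

\textup{(c)} If $\beta-\alpha\notin\Delta$ and $k\alpha\in\Delta$ for some $k\ge1$, then $\beta+k\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Fix a base and an index $i$. Put $\fl_i=\bigoplus_{k\in\bZ}\fg_{k\alpha_i}$, and $M_j=\bigoplus_{k\geq0}\fg_{\alpha_j+k\alpha_i}$ for $j\neq i$. Then $M_j$ is generated by $\fg_{\alpha_j}$ under $\fg_{\alpha_i}$, and $M_j^*$ is generated by $\fg_{-\alpha_j}$ under $\fg_{-\alpha_i}$. By invariance of $B$, an element of $\fg_{\alpha_j+k\alpha_i}$, $k\geq1$, that commutes with $\fg_{-\alpha_i}$ is zero. So $M_j$ is a graded-simple $\fl_i$-module. Its top component $\fg_{\alpha_j'}$ is therefore a simple $\fh$-module and generates $M_j$.

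Each positive root outside $\bN\alpha_i$ is a sum of degrees of the modules $M_j$. Hence $-\alpha_i$ and the $\alpha_j'$ form a base, and it belongs to the chamber across the wall $\alpha_i^\perp$. All chambers are reached in this way. The arrangement is irreducible because $\fg$ is simple. This proves (a).

For (b) and (c), choose a chamber in which $\alpha=\alpha_i$ is simple and $\beta=\alpha_j+m\alpha_i$ for some $j$ and $m\geq0$. The first claim in (b) holds because $M_j$ is generated by $\fg_{\alpha_j}$, and the second follows by the Jacobi identity. In (c) we have $m=0$. The annihilator of $M_j$ is a graded ideal of $\fl_i$ that meets $\fg_\alpha$ trivially. By induction on $k$, its component of degree $k\alpha$ commutes with $\fg_{-\alpha}$, and so vanishes. Thus $\fg_{k\alpha}$ acts non-trivially on $M_j$, and $\beta+k\alpha$ is a root.
\end{proof}

\subsection{The root systems of rank at least four}
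For a sequence $n=(n_1,\dots,n_r)$ of positive integers, let
\[
\Gamma_d(n)=\{a\in\bN_0^r: a_1+\dots+a_r=d,\ a_i\le n_i\text{ for all }i\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CH}, \cite[Theorem 3.7]{CL}}]\label{thm:CH}
Every irreducible crystallographic arrangement of rank at least four is a parabolic restriction of a Weyl arrangement. Thus, in suitable coordinates, the primitive roots of $\fg$ are one of the following sets.
\begin{enumerate}[leftmargin=2.5em]
\item[\rm(A)] The vectors $\ve_i-\ve_j$, $1\le i\neq j\le r+1$.
\item[\rm(B)] The vectors $\pm\ve_i\pm\ve_j$ and $\pm\ve_i$. Here $Q=\bZ^r$.
\item[\rm(D)] The vectors $\ve_i-\ve_j$ and $\pm\Gamma_2(n)$, with $n_i\in\{1,2\}$. Here $Q=\{a\in\bZ^r:2\mid\sum a_i\}$.
\item[\rm(E)] The primitive vectors among $\ve_i-\ve_j$, $\pm\Gamma_3(n)$, $\pm\Gamma_6(n)$ and, if $\sum n_i=8$, $\pm(n+\ve_i)$. Here $6\le\sum n_i\le8$ and $Q=\{a\in\bZ^r:3\mid\sum a_i\}$.
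\item[\rm(F)] The root system $F_4$: $\pm\ve_i\pm\ve_j$, $\pm\ve_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$.
\end{enumerate}
\end{theorem}

Type (D) includes $C_r$ and $D_r$. To pass from the first sentence to the list, note that a parabolic subsystem of corank at least four in $E_N$ is conjugate into $A_{N-1}$, except for $(3A_1)''\subset E_7$ and $D_4\subset E_8$. These two give (F). There are $23$ partitions $n$ in (E), and together with (F) they account for the $24$ sporadic systems of rank at least four in \cite{CH}.

\begin{notation}
Let $m=r+1$ in type (A) and $m=r$ otherwise. We write $\fg_{ij}=\fg_{\ve_i-\ve_j}$ and $\fh_{ij}=\fh_{\ve_i-\ve_j}$, and we put $\fl=\fh\oplus\bigoplus_{i\neq j}\fg_{ij}$.

In types (B), (D), (E) put $d=1,2,3$ respectively, and call $\sum a_i/d$ the \emph{level} of $a\in Q$. In type (F) put $d=1$. In types (B) and (F) put $n=(1,\dots,1)$. In these four types we set
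\[
M=\bigoplus_{a\in\Gamma_d(n)}\fg_a .
\]
\end{notation}

In types (B), (D), (E), $M$ is the component of level one. The subalgebra generated by $M$ and $M^*$ is an ideal, so it is $\fg$.

\begin{lemma}\label{lem:multiples}
\textup{(a)} No proper multiple of $\ve_i-\ve_j$ is a root. In types \textup{(A), (D), (F)} all roots are primitive, and in type \textup{(B)} only $\pm2\ve_i$ can be non-primitive roots. In type \textup{(E)} with $n=(n_1,1,1,1)$, the vector $(6,0,0,0)$ is not a root.

\textup{(b)} We have $\fh=\fh'+\sum_{i\neq j}\fh_{ij}$, where $\fh'$ annihilates some $\fg_{kl}$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:roots}(c). The vectors $\beta+k\alpha$ are primitive, so the list tells us whether they are roots. If $\alpha$ lies in a parabolic subsystem of type $A_2$, it has no multiples. For $\alpha=2\ve_i$ in type (D) and $\alpha=\ve_i$ in type (B), take $\beta=\ve_j-\ve_i$. For $\alpha=(3,0,0,0)$, take $\beta=(0,1,1,1)$ if $n_1=3$, and $\beta=(1,1,1,0)$ if $n_1=4,5$.

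(b) In type (A) take $\fh'=0$. In type (F) take $\fh'=\fh_{\ve_4}+\fh_{(1,-1,-1,-1)/2}$, which annihilates $\fg_{23}$. In the other types there is a base whose roots have levels $0$ and $1$. The roots of level one are connected by steps $\ve_i-\ve_j$. By Lemma \ref{lem:roots}(b) we may thus take $\fh'=\fh_a$ for any $a\in\Gamma_d(n)$. Choose $a$ with two vanishing entries $a_k=a_l=0$.
\end{proof}

\section{The structure of the Lie algebra \texorpdfstring{$\fg$}{g}}\label{sec:structure}

\subsection{The subalgebra of type \texorpdfstring{$A$}{A}}

\begin{proposition}\label{prop:A}
After rescaling $B$, there are an object $X=X_1\oplus\dots\oplus X_m$ and a graded homomorphism $\iota\colon\fsl(X)\to\fg$ that identifies $\Hom(X_j,X_i)$ with $\fg_{ij}$, in such a way that $B$ is the trace form on these spaces. Each $D\in\fh$ acts on the $\fg_{ij}$ as the commutator with some $\delta(D)\in\bigoplus_i\fgl(X_i)$.
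\end{proposition}

\begin{proof}
We may assume that $\fh'$ annihilates $\fg_{12}$. Let $N=\bigoplus_{i<m}\fg_{im}$. Let $\cA\subset\End(N)$ be generated by the projections $\pi_i$ onto the summands and by the adjoint action of the $\fg_{ij}$ with $i,j<m$. Until further notice all indices are less than $m$; at least three are available.

By Lemma \ref{lem:roots}(b), each $\fg_{ij}$ embeds in $\cA$. For distinct $i,j,k$, the product $\fg_{ij}\ot\fg_{jk}\to\fg_{ik}$ is the bracket and is onto. It follows that
\[
\fg_{ij}\fg_{ji}\fg_{ik}=\fg_{ik},\qquad\fg_{ij}\fg_{ji}\fg_{ij}=\fg_{ij}\fg_{ji}\fg_{ik}\fg_{kj}=\fg_{ij}.
\]
Hence $\pi_i\cA\pi_j=\fg_{ij}$ for $i\neq j$.

Let $I$ be a minimal non-zero ideal of $\cA$. If $\pi_iI\pi_i\neq0$, then $\pi_iI\pi_j\neq0$, because $\fg_{ij}$ maps $\fg_{jm}$ onto $\fg_{im}$. If $\pi_iI\pi_j\neq0$ with $i\ne j$, then $\pi_kI\pi_j$ and $\pi_iI\pi_k$ are non-zero for any third index $k$. So all $\pi_kI\pi_l$ with $k\neq l$ are non-zero, and each of them generates $I$.

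The algebra $\fh$ acts on $\cA$ by derivations. The $\fh_{ij}$ act by inner derivations, while $\fh'$ and each $\fh_{im}$ annihilate some $\fg_{kl}$. By Lemma \ref{lem:multiples}(b), $I$ is therefore $\fh$-stable, and it contains all $\fg_{kl}$. So $I$ is unique and not nilpotent, and Lemma \ref{lem:simplealg} applies.

Let $x\in\fg_{12}$ and $\xi\in\fg_{21}$. Invariance under $\fh_{13}$ and $\fh_{23}$ gives $B(ax,\xi)=B(x,\xi a)$ for $a\in\fg_{13}\fg_{31}=\pi_1\cA\pi_1$, and $B(xb,\xi)=B(x,b\xi)$ for $b\in\fg_{23}\fg_{32}=\pi_2\cA\pi_2$. Hence $B(x,\xi)=\tau(x\xi)$ for a non-zero trace $\tau\colon\pi_1\cA\pi_1\to\one$. As $\pi_1\cA\pi_1$ is Morita equivalent to $\cA$, we conclude that $\cA=\End(X')$, with $X'=X_1\oplus\dots\oplus X_{m-1}$. After rescaling, $B$ is the trace form on $\fg_{12}\ot\fg_{21}$, and by invariance on all $\fg_{ij}\ot\fg_{ji}$.

The $\cA$-module $N$ has the form $X'\ot X_m^*$. We identify $\fg_{mi}$ with $\Hom(X_i,X_m)$ by means of $B$, and from now on allow all indices. By invariance, the bracket of two non-opposite spaces $\fg_{ij}$ is the matrix commutator. Let $x\in\fg_{ij}$ and $\xi\in\fg_{ji}$. By the Jacobi identity, $[x,\xi]$ acts as $x\xi-\xi x$ on the spaces $\fg_{kl}$ with $\{k,l\}\ne\{i,j\}$, and hence also on their brackets $\fg_{ij}$ and $\fg_{ji}$.

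An element $D\in\fh$ acts on $N$ and normalizes $\End(X')$, whose derivations are inner. This gives $\delta(D)$. Finally,
\[
B(D,[x,\xi])=\tr\big(\delta(D)(x\xi-\xi x)\big).
\]
Hence $x\xi-\xi x\mapsto[x,\xi]$ extends to a well-defined map on the span of these commutators, which is the block diagonal part of $\fsl(X)$. This defines $\iota$.
\end{proof}

We are free to replace $(X,B)$ by $(\Pi X,-B)$.

\begin{corollary}\label{cor:A}
In type \textup{(A)} we have $\fg\simeq\fpsl(X)$.
\end{corollary}

\begin{proof}
The map $\iota$ is onto. Its kernel is a block diagonal ideal, so it is central, and it is the whole center because $\fg$ is simple.
\end{proof}

\subsection{The module \texorpdfstring{$M$}{M}}\label{subsec:M}
We now exclude type (A). By Lemma \ref{lem:roots}(b), $[\fg_{ij},\fg_a]=\fg_{a+\ve_i-\ve_j}$ whenever both degrees lie in $\Gamma_d(n)$. In particular, every root space of $M$ generates $M$ over $\fsl(X)$.

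Let $\{1,\dots,r\}=I\sqcup J$ with $\sum_{i\in I}n_i\geq d$. Put $X_I=\bigoplus_{i\in I}X_i$, and let $F_I\subset M$ be the sum of the $\fg_a$ with $a$ supported in $I$. Then $F_I$ generates $M$ under $\Hom(X_I,X_J)$, and it is the whole subobject annihilated by $\Hom(X_J,X_I)$. So $M$ is the quotient of $T(\Hom(X_I,X_J))\ot F_I$ by the elements that the action of $\Hom(X_J,X_I)$ cannot bring back to a non-zero element of $F_I$. This has two consequences.
\begin{itemize}[leftmargin=*]
\item The $\fsl(X)$-module $M$ is determined by $F_I$, viewed as a module over the traceless part of $\fgl(X_I)\oplus\fgl(X_J)$.
\item If $|J|\geq2$, then $\fsl(X_J)$ annihilates $F_I$. Hence the action on $M$ extends to an action $\rho_I$ of $\fgl(X)$ for which $\fgl(X_J)$ annihilates $F_I$. For $j\in J$, $\rho_I(\fgl(X_j))$ annihilates $\fg_a$ whenever $a_j=0$.
\end{itemize}

Fix morphisms $t_j\colon\one\to\fgl(X_j)$ of trace one. One may take a multiple of the projection onto a simple summand.

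\begin{lemma}\label{lem:commutant}
Let $N$ be a graded $\fgl(X)$-module, generated by a homogeneous component on which some $t_j$ acts by zero. Then each operator $\varphi$ of degree zero on $N$ that commutes with $\fsl(X)$ commutes with $\fgl(X)$.
\end{lemma}

\begin{proof}
The operator $[t_j,\varphi]$ commutes with $\fsl(X)$ and vanishes on that component, which also generates $N$ over $\fsl(X)$.
\end{proof}

\begin{lemma}\label{lem:exterior}
Suppose that there is a partition $I\sqcup J$ with $|I|,|J|\geq2$, $\sum_{I}n_i\geq d$ and $\sum_{J}n_j\geq d$. Then, after possibly replacing $X$ by $\Pi X$, we have $M\simeq\Lambda^dX\ot R$ as a graded $\fsl(X)$-module, where $\fsl(X)$ acts trivially on $R$.
\end{lemma}

\begin{proof}
Choose $i\in I$ and $j\in J$ with $n_i$ and $n_j$ minimal. The remaining entries of $n$ add up to at least $d$, so there is $a\in\Gamma_d(n)$ with $a_i=a_j=0$. The operators $\rho_I(t_j)$, $\rho_J(t_i)$ and $t_i-t_j\in\fsl(X_i\oplus X_j)$ all vanish on $\fg_a$. Hence so does $\rho_I(t_j)-\rho_J(t_j)$. This operator commutes with $\fsl(X)$, so it is zero. Thus $\rho_I=\rho_J$.

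Now $F_J$ is annihilated by $\fgl(X_I)$. It is also a quotient of $X_J^{\ot d}\ot(X_I^{*\ot d}\ot F_I)$, where $\fgl(X_J)$ acts only on the first factor. So $F_J=\bigoplus_\lambda S_\lambda(X_J)\ot R_\lambda$, the sum being over those $\lambda$ with $S_\lambda(X_J)\neq0$. Since $F_J$ determines $M$, we get $M=\bigoplus_\lambda S_\lambda(X)\ot R_\lambda$.

By Lemma \ref{lem:commutant}, for $D\in\fh$ the operator $D-\rho_I(\delta(D))$ lies in $\prod_\lambda\End(R_\lambda)$. The $\fh$-module
\[
\fg_{\ve_1+\dots+\ve_d}=X_1\ot\dots\ot X_d\ot\bigoplus_\lambda\mathrm{Sp}_\lambda\ot R_\lambda
\]
is simple. So a single $\lambda$ occurs, and $\dim\mathrm{Sp}_\lambda=1$. Finally, $S^dX=\Lambda^d(\Pi X)\ot\Pi^{\ot d}$.
\end{proof}

\begin{lemma}\label{lem:casimir}
Let $N$ be a sum of root spaces that is stable under $\fl$ and satisfies $[N,N^*]\subset\fl$. Assume that $N\simeq\Lambda^kX\ot R$ as a graded $\fsl(X)$-module, with $k\le3$. Then $\Omega_N=\Sigma+\Omega_R$ for an endomorphism $\Omega_R$ of $R\ot R$.
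\end{lemma}

\begin{proof}
For $x\in N$ and $\xi\in N^*$, define $\mu(x,\xi)\in\fgl(X)$ by $\tr(\mu(x,\xi)s)=B(sx,\xi)$ for $s\in\fgl(X)$. Take $x$ and $\xi$ homogeneous, and use the invariance of $B$. If their degrees are not opposite, then $[x,\xi]=\iota(\mu(x,\xi))$. If they are opposite, then $[x,\xi]$ and $\mu(x,\xi)$ act in the same way on all $\fg_{ij}$.

By Lemma \ref{lem:commutant}, the operator $\nu(x,\xi)=\ad[x,\xi]-\mu(x,\xi)$ on $N$ therefore lies in $\End(R)$. The map $\nu$ is $\fsl(X)$-invariant. By the same lemma it factors through the pairing of $\Lambda^kX$ with its dual. So $\nu$ contributes $\Omega_R$, while $\mu$ contributes $\Sigma$.
\end{proof}

\subsection{The classical types}

\begin{lemma}\label{lem:wedge}
In types \textup{(B), (D), (F)}, let $N\simeq\Lambda^2X\ot T$ be as in Lemma \ref{lem:casimir}, with $T\neq0$ and $[N,N]=0$. Then $T\simeq\one$ and $\Omega_N=\Sigma$.
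\end{lemma}

\begin{proof}
The ideal $\fh_{\ve_1+\ve_2}$ annihilates $\fg_{\ve_3+\ve_4}$, and $\Sigma$ does not contribute to this action. So $\Omega_T=0$. By \eqref{eq:bracket}, $\Sigma(1-P)=0$ on $N\ot N$. On the non-zero summand $\Lambda^4X$ of $\Lambda^2X\ot\Lambda^2X$, the operator $\Sigma$ is $-4$ and the symmetry is $1$. Hence $P=1$ on $T\ot T$.
\end{proof}

\begin{lemma}\label{lem:B}
In types \textup{(B)} and \textup{(F)} we may assume that $M=X\ot Y$ with $Y$ orthogonal, that $[M,M]=\Lambda^2X$ with $[x\ot u,y\ot v]=(u,v)\,x\wedge y$, and that $\Omega_M=P_X+P_Y-\sfE_Y$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:exterior} and \ref{lem:casimir}, $M=X\ot Y$ and $\Omega_M=P_X+\Omega_Y$. The object $N=[M,M]$ is the sum of all $\fg_{\ve_i+\ve_j}$, $i\le j$, and $[M^*,M^*]$ is the opposite sum. By \eqref{eq:bracket},
\[
N=(\Lambda^2X\ot T)\oplus(S^2X\ot T'),
\]
where $T$ is the image of $\Omega_Y-1$ on $S^2Y$, and $T'$ is the image of $\Omega_Y+1$ on $\Lambda^2Y$. Both summands are $\fh$-stable and $\fg_{\ve_1+\ve_2}$ is simple, so exactly one of them is non-zero. Replacing $X$ by $\Pi X$ if necessary, we assume $T'=0$.

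By Lemma \ref{lem:multiples}(a), Lemma \ref{lem:wedge} applies to $N$ and gives $T\simeq\one$. The bracket is therefore given by a symmetric form on $Y$, which is non-degenerate because $\fg_{\ve_1}$ is simple. Moreover $\Omega_Y-P_Y$ factors through this form. If we identify $Y^*$ with $Y$, then $\Omega_Y$ corresponds to operators
\[
\nu(u,v)\colon w\longmapsto(v,w)u+(u,w)\varphi v
\]
for some endomorphism $\varphi$ of $Y$.

Since $\fh_{\ve_3}$ annihilates $\fg_{\ve_1+\ve_2}$, the operators $\nu(u,v)$ are skew. This says that the product of $u$ and $(1+\varphi)v$ vanishes in $S^2Y$ for all $u,v$. Applying the form, we get $\varphi=-1$.
\end{proof}

\begin{corollary}\label{cor:BD}
In type \textup{(D)} we have $\fg\simeq\fso(X\oplus X^*)$. In type \textup{(B)} we have $\fg\simeq\fso(X\oplus X^*\oplus Y)$.
\end{corollary}

\begin{proof}
In type (D), Lemma \ref{lem:wedge} applies to $N=M$ by Lemmas \ref{lem:multiples}(a) and \ref{lem:exterior}. In type (B), use Lemma \ref{lem:B}. In both cases $(M,\Omega_M)$ is as in Example \ref{ex:classical}, and we apply Lemma \ref{lem:unique}.
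\end{proof}

\subsection{Type (E)}

\begin{lemma}\label{lem:E}
In type \textup{(E)}, either $\fg\simeq F(4)$, or we may assume that $M\simeq\Lambda^3X\ot R$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:exterior} applies unless $r=4$ and, up to order, $n=(n_1,1,1,1)$ with $3\le n_1\le5$. Assume that we are in this case, and take $I=\{1\}$, $J=\{2,3,4\}$.

The part of $M$ with $a_1=1$ is the image of $S^2(X_J\ot X_1^*)\ot F_I$. So it is the direct sum of two $\fh$-stable pieces, of the forms $\Lambda^2X_J\ot N$ and $S^2X_J\ot N'$. Since $\fg_{(1,1,1,0)}$ is simple, we may assume that $N\neq0=N'$. As $\ve_1+2\ve_j$ is not a root, $X_j\simeq\one$ for all $j\in J$.

For $x\in X_1$, let $x_j$ be the operator on $M$ given by the corresponding element of $\fg_{1j}$. These operators commute, and $x_jy_j=0$ because $n_j=1$. Taking the commutator with $\fg_{jk}$ shows that $x_jy_k$ is skew-symmetric in $x$ and $y$. Put $W=\fg_{(0,1,1,1)}$. For $w\in W$, the elements $y_3z_4w$ span $\fg_{(2,1,0,0)}$. The elements $\tau(x,y,z)w:=x_2y_3z_4w$ span $\fg_{(3,0,0,0)}$, and $\tau$ is skew-symmetric.

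\begin{itemize}[leftmargin=0pt,label={}]
\item\textbf{Claim.} \emph{There is $c\in\bk$ such that $[w,\omega]$ acts on $\fg_{14}$ as $cB(w,\omega)$, for all $w\in W$ and $\omega\in W^*$.}
\end{itemize}

The ideal $\fk=[W,W^*]$ of $\fh$ annihilates $\fg_{(2,1,0,0)}$ and the $\fg_{jk}$ with $j,k\in J$. Hence $D\in\fk$ acts on all $\fg_{1j}$ through one operator $\varphi_D\in\End(X_1)$, and
\begin{equation}\label{eq:slot}
D\,\tau(x,y,z)w=\tau(\varphi_Dx,y,z)w .
\end{equation}
By skew-symmetry, $\varphi_D$ may be placed in any one of the three arguments. So the elements of $\fk$ commute with each other on $\fg_{(3,0,0,0)}$, and \eqref{eq:slot} gives $\varphi_D=0$ for $D\in[\fk,\fk]$. Such a $D$ commutes with $\fsl(X)$ and annihilates a root space of $M$. Thus it annihilates $M$, and $D=0$.

It follows that $B([\fh,\fk],\fk)=0$, which means that $[\fh,\fk]$ annihilates $W$. For $D\in[\fh,\fk]$, the Leibniz rule now gives $D\,\tau(x,y,z)w=3\tau(\varphi_Dx,y,z)w$. Comparing with \eqref{eq:slot}, we get $\varphi_D=0$. Therefore, for every $D\in\fk$, the operator $\varphi_D$ commutes with the action of $\fh$ on $\fg_{14}=X_1$. That action has image $\End(X_1)$, so $\varphi_D$ is a scalar. The claim follows from Schur's lemma for $W$.

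\smallbreak
We have $c\neq0$, since $[\fg_{14},W]\ne0$. By symmetry, $[x,\xi]$ acts on $W$ as $cB(x,\xi)$ for $x\in\fg_{14}$ and $\xi\in\fg_{41}$. Let $\{V,V'\}=\{\fg_{14},W\}$. The list of roots shows that $[V^*,V']=0$ and $[V,[V,V']]=0$. Applying $V^*$ to the second relation gives
\begin{equation}\label{eq:serre}
\Omega_V=-c(1+P).
\end{equation}
But $\Omega_{\fg_{14}}=1+P$ by Proposition \ref{prop:A}. So either $c=-1$ or $X_1\simeq\Pi$.

If $c=-1$, then the traceless part of $\fgl(X_1)\oplus\fgl(X_J)$ acts on $W=F_J$ by the same character as on $\Lambda^3X_J$. By \S\ref{subsec:M}, $M\simeq\Lambda^3X\ot W$.

Assume now that $X_1\simeq\Pi$. By the claim and \eqref{eq:serre},
\[
0=[w,\omega]\,y_3z_4w'=c\,y_3z_4\big(B(w,\omega)w'-B(w',\omega)w\big).
\]
So $P=1$ on $W\ot W$, and $W\simeq\one$. Consider the base $\alpha_1=\ve_3-\ve_2$, $\alpha_2=\ve_4-\ve_3$, $\alpha_3=\ve_1-\ve_4$, $\alpha_4=(0,1,1,1)$. Its root spaces are invertible, and only the third is odd. Thus $\fg$ is the contragredient Lie superalgebra with matrix
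\[
\big((\alpha_i,\alpha_j)\big)=\begin{bmatrix}2&-1&0&0\\-1&2&-1&0\\0&-1&0&c\\0&0&c&-2c\end{bmatrix}.
\]
The root $\gamma=(3,0,0,0)=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$ is odd, and $2\gamma$ is not a root by Lemma \ref{lem:multiples}(a). So \eqref{eq:bracket} gives $0=(\gamma,\gamma)=4c-6$. For $c=\frac32$ the matrix is a Cartan matrix of $F(4)$.
\end{proof}

\begin{proposition}\label{prop:E}
In type \textup{(E)}, if $M\simeq\Lambda^3X\ot R$, then $6\le|X|\le8$ and $\fg\simeq\fe(X)$.
\end{proposition}

\begin{proof}
The degrees of $\Lambda^3X$ are the elements of $\Gamma_3(n)$. Hence $|X_i|=n_i$ if $n_i\le2$, and $|X_i|\geq3$ otherwise. In particular $|X|\geq6$.

There is an index $i$ with $n_i\le2$. Let $k,l$ be two other indices with $n_k,n_l$ as small as possible. Then there is $a\in\Gamma_3(n)$ with $a_i=n_i$ and $a_k=a_l=0$. Put $b=\ve_i+\ve_k+\ve_l$. Neither $a+b$ nor $a-b$ is a root, so $\fh_a$ annihilates $\fg_b$. The contribution of $\Sigma$ to this action is $1$, because $\fgl(X_i)$ acts on $\Lambda^{n_i}X_i$ by the trace. By Lemma \ref{lem:casimir} we get $\Omega_R=-1$, that is, $\Omega_M=\Sigma-1$.

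On $\Lambda^3X\ot\Lambda^3X$ we have
\[
(\Sigma^2-9)(1+P)=0,\qquad(1-\Sigma)(1-P)=\sum_{s}\operatorname{sgn}(s)\,s,
\]
where $s$ runs over the twenty $(3,3)$-shuffles. These are identities in the group ring of the symmetric group over $\bZ[1/6]$, so they can be checked in characteristic zero. There $\Sigma$ acts by $3,1,-3,-9$ and $P$ by $1,-1,1,-1$ on the summands $(2^3)$, $(2^2,1^2)$, $(2,1^4)$, $(1^6)$.

By the first identity, $\Omega_M(1-P)$ is injective on $S^2(\Lambda^3X)\ot\Lambda^2R$. Since $a+b$ is not a root, $\Lambda^2R=0$, and so $R\simeq\one$. By the second identity, the component of level two is $\sfA^6(X)$.

Suppose that $|X_j|>n_j\geq3$. Then the sum of $(n_j+1)\ve_j$ and $5-n_j$ other distinct vectors $\ve_k$ is a degree of $\sfA^6(X)$, hence a root. For $n_j\le4$ this vector is primitive and is not in the list. For $n_j=5$ it is excluded by Lemma \ref{lem:multiples}(a). Thus $|X|\le\sum n_j\le8$. Now Lemma \ref{lem:unique} and Example \ref{ex:E} give $\fg\simeq\fe(X)$.
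\end{proof}

\subsection{Type (F) and trialities}
Let $\beta_1,\beta_2$ be the short simple roots of $F_4$, and put $\beta_3=-\beta_1-\beta_2$. We write $\langle\,,\rangle$ for the standard inner product.

\begin{lemma}\label{lem:F}
In type \textup{(F)}, the objects $Y_i=\fg_{\beta_i}$ form a triality, on which $\fh$ acts by infinitesimal similitudes. This triality determines $\fg$ up to isomorphism.
\end{lemma}

\begin{proof}
The system $F_4$ is the union of three conjugate subsystems of type $B_4$ that share the long roots. Lemma \ref{lem:B} applies to each of them. Since $2\ve_i$ is not a root, $X_i\simeq\one$. So each long root space is isomorphic to $\one$, and $B$ is normalized so that its Casimir operator is $2$. This normalization is the same for the three subsystems.

For long roots $\alpha$, choose $x_\alpha\in\fg_\alpha$ with $B(x_\alpha,x_{-\alpha})=1$, and put $H_\alpha=[x_\alpha,x_{-\alpha}]$. We obtain $\fsl_2$-triples. For $\beta\neq\pm\alpha$, the $\alpha$-string through $\beta$ has at most two terms, so $H_\alpha$ acts on $\fg_\beta$ by $\langle\alpha,\beta\rangle$. As $(\ad x_\alpha)^3=0$ and $p\geq5$, the operator $\exp\ad x_\alpha$ is an automorphism preserving $B$. The usual product of three exponentials lifts the reflection in $\alpha$. Let $\sigma$ be the product of these lifts for the roots $\ve_1\pm\ve_2$ and $\ve_3\pm\ve_4$. Then $\sigma\fg_\beta=\fg_{-\beta}$ for all $\beta$.

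Let $\beta$ be short. Exactly two of these four roots are not orthogonal to $\beta$. Choosing their signs suitably, we call them $\alpha$ and $\alpha'$, so that $\alpha+\alpha'=2\beta$. For $x\in\fg_\beta$ we have $\sigma x=\pm[x_{-\alpha},[x_{-\alpha'},x]]$. Therefore $(x,x'):=B(\sigma x,x')$ is a non-zero multiple of the form of Lemma \ref{lem:B}, and in particular it is symmetric. For $D\in\fh$ we also get
\[
(Dx,x')+(x,Dx')=B(D,H_\alpha+H_{\alpha'})\,(x,x').
\]
Equivalently,
\begin{equation}\label{eq:H}
[x,\sigma x']+[x',\sigma x]=(x,x')(H_\alpha+H_{\alpha'}).
\end{equation}

Put $t(x,y,z)=B([x,y],z)$ on $Y_1\ot Y_2\ot Y_3$. The corresponding product is $xy=\sigma[x,y]$. Since $\beta_1-\beta_2$ is not a root,
\begin{equation}\label{eq:Omega12}
(xy,x'y')=B([x,y],[\sigma x',\sigma y'])=B([[x,\sigma x'],y],\sigma y').
\end{equation}
By \eqref{eq:H} and $\langle2\beta_1,\beta_2\rangle=-1$, we obtain
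\[
(xy,x'y')+(x'y,xy')=-(x,x')(y,y').
\]
The same holds for the other two pairs. So a multiple of $t$ is a triality.

Finally, grade $\fg$ by height. The component of degree one is $\one\oplus\one\oplus Y_1\oplus Y_2$. The parts of its Casimir operator that involve a long root are the scalars $\langle\alpha,\beta\rangle$. On $Y_i\ot Y_i$ it is $1+P-\sfE_{Y_i}$ by Lemma \ref{lem:B}, and on $Y_1\ot Y_2$ it is given by \eqref{eq:Omega12}. Now apply Lemma \ref{lem:unique}.
\end{proof}

\begin{proposition}\label{prop:F}
In type \textup{(F)}, $\fg$ is one of the algebras $\sfS(\fs,e)$ of Example \ref{ex:F}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:F}, it suffices to show that the triality of $\fg$ is the semisimplification of a classical one of dimension $1$, $4$ or $8$.

By \eqref{eq:triality}, the Clifford algebra $C=\Cl(Y_1)$ acts on $Z=Y_2\oplus Y_3$. The elements of $Y_1$ act by self-adjoint operators that interchange the summands. For $u\in\End(Z)$, let $u^t$ be the adjoint of $u$. Put $\Theta(u)=\sum_ay_auy_a$, where $\sum_ay_a\ot y_a$ stands for the coevaluation of $Y_1$. Both operations are also defined on $C$. Reading \eqref{eq:triality} for the pair $(Y_2,Y_3)$ in two ways, we get
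\begin{align}
\Theta(u+u^t)&=2\tr(u)\id_{Y_3}&&\text{for }u\in\End(Y_2),\label{eq:fierz1}\\
\Theta(u)-2u^t&\in Y_1|_{Y_3}&&\text{for }u\in\Hom(Y_2,Y_3).\label{eq:fierz2}
\end{align}
Taking $u=\id$ in \eqref{eq:fierz1} and using the symmetry of the three objects, we see that they have a common dimension $\kappa\in\bk$.

\begin{itemize}[leftmargin=0pt,label={}]
\item\textbf{Claim.} \emph{If $\kappa\neq8$, then $|Y_i|\le4$. If $\kappa=8$, then $|Y_i|\le12$.}
\end{itemize}

By symmetry we take $i=1$. Let $C_k$ be the span of the products of $j$ elements of $Y_1$, for $j\le k$ and $j\equiv k \pmod 2$. Taking $k$ successive supercommutators with elements of $Y_1$ defines a surjective symbol map $C_k\to\sfA^k(Y_1)$, $c\mapsto\bar c$. It is multiplicative, and it vanishes on the elements that act by zero on $Z$. On symbols of degree $k$, the operator $\Theta$ acts by $(-1)^k(\kappa-2k)$, and transposition acts by $(-1)^{k(k-1)/2}$.

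Put $k=3$ if $\kappa\neq8$, and $k=7$ if $\kappa=8$. For $c\in C_k$, the symbol of $\Theta(c)-2c^t$ is $(2k+2-\kappa)\bar c$, and the coefficient is non-zero. By \eqref{eq:fierz2}, every element of $\sfA^k(Y_1)$ is thus the symbol of an element of $C_k$ that annihilates $Y_3$.

If $c$ and $c'$ are two such elements, then $cc'$ annihilates $Z$. So $\bar c\wedge\bar c'=0$, and therefore $\sfA^{2k}(Y_1)=0$. The element $cc'+c'c\in C_{2k-2}$ also annihilates $Z$. Its symbol gives
\[
\sum_a\partial_{y_a}\bar c\wedge\partial_{y_a}\bar c'=0,
\]
where $\partial_x$ denotes contraction with $x\in Y_1$. Now apply $\partial_{y_a}$ to $\partial_{y_a}\bar c\wedge\bar c'\wedge x\in\sfA^{2k}(Y_1)=0$ and sum over $a$. We obtain $\partial_x\bar c\wedge\bar c'=0$. If $|Y_1|\geq k$, then the elements $\partial_x\bar c$ span $\sfA^{k-1}(Y_1)$, so $\sfA^{2k-1}(Y_1)=0$. In all cases $|Y_1|\le2k-2$, which proves the claim.

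\smallbreak
If $\kappa=8$, then $|Y_i|\equiv8\pmod p$, so $|Y_i|$ is $8$ or $8-p$. An orthogonal object containing $\Pi$ has size at least $2(p-1)$. So $Y_i$ can contain $\Pi$ only if $p=5$ and $Y_i=\Pi\oplus\Pi$. This cannot happen for all three indices, since $t\neq0$. We may therefore assume that $Y_1$ has no summand $\Pi$, and that
\[
N=|Y_1|\in\{1,2,3,4,8\}.
\]
Write $Y_1=\sfS(\widetilde Y,e)$ with $e\in\fso(\widetilde Y)$. The exterior algebra of $Y_1$ equals $\sfA(Y_1)$, because $\Lambda^{n+1}L_n=0$ for $n\le p-2$. By symbols, the natural map $C\to\sfS(\Cl(\widetilde Y),e)$ is injective. Both sides are isomorphic to $\sfA(Y_1)$ as objects, so it is an isomorphism.

If $N=1$, then $Y_2\simeq Y_3$, and \eqref{eq:triality} reads
\[
2(y,y')(z,z')=(y,z)(y',z')+(y',z)(y,z').
\]
Permuting the variables and using $p\neq3$, we see that the three products are equal. So $Y_2\simeq\one$, and the triality is the one-dimensional one. The case $N=2$ does not occur, since $\fh$ would preserve the isotropic lines of the simple module $Y_1=\one\oplus\one$.

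Let $N\in\{3,4,8\}$, so that $\kappa=N\neq0$ in $\bk$. The algebra $\fh$ normalizes the image of the even part of $C$ in $\End(Y_2)$, and $Y_2$ is simple. So the even part acts through a single simple factor $\End(U)$, where $U$ is the semisimplification of a spin or half-spin module. Then $Y_2=U\ot R$ and $Y_3=U'\ot R$, where $U\oplus U'$ is a graded $C$-module. The form on $Y_2$ is the product of a form on $R$ and the spinor form on $U$. The latter is symmetric for $N=8$ and skew for $N=3,4$. The triality is determined by $Y_1$, $U$, and $R$ with its form.

Apply \eqref{eq:fierz1} to $u=1\ot\varphi$, with $\varphi\in\End(R)$ self-adjoint. We find that $\kappa\varphi$ is a scalar, hence so is $\varphi$. If $N\ne4$, apply it also to $u=c\ot\varphi$, with $c\in\Lambda^2Y_1$ and $\varphi$ skew-adjoint. We find that $(\kappa-4)\,c\ot\varphi$ vanishes on $Y_3$. Applying $\Theta$, it also vanishes on $Y_2$. As $\Lambda^2Y_1$ acts faithfully on $U\oplus U'$, we get $\varphi=0$. So $R$ is invertible for $N=3,8$.
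\begin{itemize}[leftmargin=*]
\item If $N=8$, then $R$ is orthogonal, so $R\simeq\one$. The triality is the semisimplification of the classical one of dimension $8$, with respect to $e$.

\item If $N=3$, then $R$ is symplectic, so $R\simeq\Pi$. Hence $3=\kappa=-2$ and $p=5$. Add to $e\in\fso_3$ a regular nilpotent element of $\fso_5$, to get an element of $\fso_8$ whose fifth power is zero. The corresponding semisimplification of the classical triality has the same object $Y_1$. By what we have just shown, it is isomorphic to the given triality.

\item If $N=4$, then $R$ is symplectic, $\Lambda^2R\simeq\one$, and $\dim R=2$. The two antisymmetrizers $a_1,a_2$ of adjacent factors of $R^{\ot3}$ therefore satisfy the Temperley--Lieb relation $a_1a_2a_1=\frac14a_1$. Thus $\Lambda^3R=0$ and $|R|=2$. So $U$, $U'$ and $R$ all have size two, and the triality $(U\ot U',U\ot R,U'\ot R)$ is a semisimplification of the classical one of dimension $4$.\qedhere
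\end{itemize}
\end{proof}

\section{The classification}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p\geq5$, and let $\fg$ be a simple contragredient Lie algebra of finite length and rank at least four in $\Verp$. Then $\fg$ is isomorphic to one of the following:
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item $\fpsl(X)$, where $X$ has length at least five;
\item $\fso(X\oplus X^*\oplus Y)$, where $X$ has length at least four and $Y$ is orthogonal, possibly zero;
\item $\fe(X)$, where $X$ has length at least four and size $6$, $7$ or $8$;
\item an algebra $\sfS(\fs,e)$ of Example \ref{ex:F};
\item the Lie superalgebra $F(4)$.
\end{enumerate}
Conversely, each of these algebras is simple and contragredient of rank at least four.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:roots} and Theorem \ref{thm:CH}, the root system is of one of the types (A), (B), (D), (E), (F). Type (A) is Corollary \ref{cor:A}, and types (B) and (D) are Corollary \ref{cor:BD}. Type (E) is Lemma \ref{lem:E} together with Proposition \ref{prop:E}, and type (F) is Proposition \ref{prop:F}. The converse is Lemma \ref{lem:examples}, together with \cite{BGL} for $F(4)$.
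\end{proof}

\begin{corollary}\label{cor:ss}
Let $\fg$ be as in Theorem \ref{thm:main}. Then $\fg\simeq F(4)$, or $\fg\simeq\sfS(\fs,e)$ for a simple Lie algebra $\fs$ over $\bk$ of one of the types $A$--$F$ and an element $e\in\fs$ with $(\ad e)^p=0$. For each $p$, there are at most $28$ isomorphism classes outside the series \textup{(i)} and \textup{(ii)}.
\end{corollary}

\begin{proof}
We have $\fso(W)=\sfS(\fso(\widetilde W),e)$. We also have $\fpsl(X)=\sfS(\fpsl(\widetilde X),e)$, because the trace and the inclusion of the scalars split compatibly with $e$.

The algebras in (iii) are indexed by partitions of $6$, $7$ or $8$ with at least four parts, and there are $23$ such partitions. In (iv), suppose that $e$ is not distinguished in $\ft$. Then it is regular in a proper Levi subalgebra of $\ft$, which is of type $A$ and is conjugate into $\fgl_N$. In this case the algebra occurs in (iii). There remain $F_4$, one distinguished class in $\fsl_2^3$, and two in $\fso_8$. With $F(4)$ this makes $28$.
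\end{proof}

\begin{example}
The semisimplifications of $E_N$ along a Chevalley generator studied in \cite{APS1} are the algebras $\fe(\one^{N-2}\oplus L_2)$.

The object $X$ in (iii) is a super vector space with non-zero odd part only when $p=5$ and $X$ is $\one^3\oplus\Pi$ or $\one^4\oplus\Pi$. The first gives $F(4)$. The second gives Elduque's Lie superalgebra of superdimension $55|32$, as in \cite{Kan}. Thus the existence of this exceptional superalgebra in characteristic five comes from the inequality $4+(p-1)\le8$.
\end{example}

\begin{remark}
The theorem also applies to algebras such as $\fgl(X)$, in the following way. Let $\fg$ be contragredient of rank at least four with connected graph, and assume that $\fh$ is spanned by its center and the $\fh_{\alpha_i}$. The center of $\fh$ acts by scalars on the simple modules $\fg_{\alpha_i}$. Let $\fg'$ be the subalgebra generated by the root spaces. The radical of $B$ on $\fg'$ is its center, and the quotient is contragredient. It is simple by Lemma \ref{lem:criterion}, so it occurs in Theorem \ref{thm:main}.
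\end{remark}

\end{document}
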